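\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ann}{\operatorname{Ann}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}

\title{The Bernstein ideal of a locally quasi-homogeneous divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $F=(f_1,\ldots,f_p)$ be nonzero holomorphic functions on a connected complex manifold $X$, and let $D$ be the reduced hypersurface $f_1\cdots f_p=0$. Put $R=\C[s_1,\ldots,s_p]$ and $F^s=f_1^{s_1}\cdots f_p^{s_p}$. Fix $m\in\mathbf N^p$. The Bernstein ideal at a point $x_0$ is
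$$\cB_{x_0}=\{\,b\in R\;;\; b\,F^s\in\cD_{X,x_0}[s]\,F^{s+m}\,\}.$$
It is nonzero \cite{Sab}. We write $b_{x_0}$ for the greatest common divisor of its elements. The classical ideal corresponds to $m=(1,\ldots,1)$. If moreover $p=1$, then $b_{x_0}$ is the Bernstein--Sato polynomial.

The divisor $D$ is \emph{free} if its logarithmic vector fields form a locally free module \cite{KS}. It is \emph{locally quasi-homogeneous} if, at each of its points, it is defined in suitable coordinates by a polynomial which is homogeneous for positive weights. Free arrangements and discriminants of finite reflection groups have both properties. For divisors with both properties, Narv\'aez Macarro \cite{Na} proved that the Bernstein--Sato polynomial is symmetric about $-1$. Maisonobe \cite{Ma} extended this symmetry to Bernstein ideals, and used it to compute the ideal of a free arrangement. We give here a closed formula for the zeros of the Bernstein ideal of every divisor in this class, for all $F$ and $m$.

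Suppose that $D$ is locally quasi-homogeneous. A \emph{stratum} will mean a logarithmic stratum contained in $D$, that is, a leaf of the logarithmic vector fields. Along a stratum $Z$ of codimension $n$, the pair $(X,D)$ is locally the product of a smooth germ and a \emph{homogeneous slice}. This is a space $\C^n$, with coordinates of positive integer weights $w_1,\ldots,w_n$, on which each $f_i$ is, up to a unit, a homogeneous polynomial of some degree $a_i$. We choose one such slice for each $Z$, and put
$$a_Z=(a_1,\ldots,a_p),\qquad |w|=\sum_j w_j,\qquad E=\sum_j w_jx_j\partial_j .$$
If $D$ is free, the logarithmic fields of the slice have a basis $E,\delta_2,\ldots,\delta_n$ with $[E,\delta_i]=e_i\delta_i$. We then set
\begin{equation}\label{P}
P_Z(t)=t^{|w|}\,(1-t^{a_Z\cdot m})\,
\frac{(1-t^{e_2})\cdots(1-t^{e_n})}{(1-t^{w_1})\cdots(1-t^{w_n})}\;.
\end{equation}

\begin{theorem}\label{free}
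Let $D$ be free and locally quasi-homogeneous, and let $x_0\in D$. The ideal $\cB_{x_0}$ is principal, generated by $b_{x_0}$, and each $P_Z$ is a Laurent polynomial. Moreover:
\begin{enumerate}
\item The irreducible factors of $b_{x_0}$ are exactly the forms
$$a_Z\cdot s+k,$$
where $Z$ is a stratum with $x_0\in\overline Z$ and $t^k$ occurs in $P_Z(t)$.
\item The multiplicity of such a factor is at most the largest number of terms in a chain $x_0\in\overline{Z_1}\subset\cdots\subset\overline{Z_r}$, where the strata $Z_i$ have strictly increasing dimensions and each $a_{Z_i}\cdot s$ is proportional to the linear part of the factor.
\end{enumerate}
\end{theorem}

For one function and $m=1$, the roots of the Bernstein--Sato polynomial are therefore the numbers $-k/a_Z$ with $t^k$ occurring in $P_Z$. If no two strata in a chain have proportional vectors $a_Z$, then $b_{x_0}$ is squarefree and the theorem gives the ideal itself. In general the theorem bounds the multiplicities but does not compute them.

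The method also applies without freeness. On the slice of $Z$, number the functions so that $a_1\neq0$, and put $\kappa=\C(s_2,\ldots,s_p)$. Let $I_Z\subset\kappa[x,\xi]$ be the ideal of principal symbols of the differential operators with coefficients in $\kappa[x]$ which annihilate $F^s$. Give $\xi_j$ the weight $-w_j$. Take a finite free resolution of $\kappa[x,\xi]/I_Z$, graded by weight and by degree in $\xi$, and let $\beta_{i,k}$ be the number of generators of weight $k$ of its $i$-th term. Put
\begin{equation}\label{PK}
K_Z(t)=\sum_{i,k}(-1)^i\beta_{i,k}t^k,\qquad
P_Z(t)=\frac{t^{|w|}\,(1-t^{a_Z\cdot m})\,K_Z(t)}{(1-t^{w_1})\cdots(1-t^{w_n})}\;.
\end{equation}
We shall see that this agrees with (\ref{P}) in the free case.

\begin{theorem}\label{general}
Let $D$ be any locally quasi-homogeneous divisor. The functions $P_Z$ of (\ref{PK}) are Laurent polynomials, and assertions 1 and 2 of Theorem \ref{free} hold for them.
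\end{theorem}

For one function whose Jacobian ideal is of linear type, $\C[x,\xi]/I_Z$ is the Rees algebra of that ideal. All the roots are then determined by Hilbert series from commutative algebra (Corollaries \ref{rees} and \ref{three}).

In the examples, $[k]=1+t+\cdots+t^{k-1}$ and $[k]!=[1][2]\cdots[k]$.

\medskip
\noindent Example 1 (free arrangements): Let the $f_i$ be pairwise nonproportional linear forms defining a free arrangement. The strata correspond to the flats. Consider a flat of codimension $n$, contained in the hyperplanes indexed by $J$, with exponents $1,d_2,\ldots,d_n$. We have $w_j=1$ and $e_i=d_i-1$, so
$$P_Z=t^n\,\Big[\sum_{i\in J}m_i\Big]\,[d_2-1]\cdots[d_n-1].$$
The exponents add up to $|J|$, and the flat is irreducible exactly when $d_2,\ldots,d_n\geq2$ \cite{OT}. The vectors $a_Z$ are pairwise nonproportional. Thus $\cB_0$ is generated by the product, over the irreducible flats with $m_J=\sum_{i\in J}m_i>0$, of
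$$\prod_{j=0}^{|J|-2n+m_J}\Big(\sum_{i\in J}s_i+n+j\Big).$$
This is the theorem of \cite{Ma} for $m=(1,\ldots,1)$, and of Guo, Wu and Xiang \cite{GWX} for general $m$.

\medskip
\noindent Example 2 (discriminants and resultants): Let $X$ be the space of $r$-tuples of monic polynomials $G_1,\ldots,G_r$ of degrees $\nu=(\nu_1,\ldots,\nu_r)$. Take $f_{ii}=\operatorname{Disc}G_i$, $f_{ij}=\operatorname{Res}(G_i,G_j)$ for $i<j$, and $m=(1,\ldots,1)$. Call $u\in\mathbf N^r$ \emph{mixed} if it has at least two nonzero entries. For such $u$ put
$$\lambda_u(s)=\sum_iu_i(u_i-1)s_{ii}+\sum_{i<j}u_iu_js_{ij},\qquad
\lfloor \nu/u\rfloor=\min_{u_i>0}\lfloor \nu_i/u_i\rfloor,$$
$$P_u(t)=t^{-1+\sum_iu_i(u_i+1)/2}\;\frac{[\lambda_u(1,\ldots,1)]\,[\,|u|-2\,]!}{[u_1]!\cdots[u_r]!}\;.$$
We prove in Proposition \ref{discres} that $\cB_0$ is generated by
\begin{equation}\label{DR}
\prod_{i=1}^r\prod_{d=2}^{\nu_i}\prod_{j=1}^{d-1}\Big(s_{ii}+\frac12+\frac jd\Big)\;\cdot
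\prod_{\substack{u\leq\nu\\ u\ \mathrm{mixed}}}\ \prod_{t^k\ \mathrm{occurs\ in}\ P_u}
\big(\lambda_u(s)+k\big)^{\lfloor\nu/u\rfloor}.
\end{equation}
The case $r=1$ is due to Opdam \cite{Op}, and we use it in the proof.

\medskip
The earlier formulas known to us concern particular families or small dimensions: arrangements \cite{Ma,Ba2,GWX}, discriminants of Weyl groups \cite{Op}, and seventeen free surfaces \cite{NS}. For locally quasi-homogeneous surfaces, Bath \cite{Ba3} found part of the roots. M.~Saito \cite{MS1,MS2} computes roots supported at the origin from Koszul cohomology, for homogeneous polynomials whose singular locus has dimension at most two, under further hypotheses.

Our proof computes a graded Euler characteristic, and shows that no cancellation occurs in it on a maximal stratum where a given factor appears. The model for this is Denef's way of recovering all monodromy eigenvalues from A'Campo's formula \cite{De}. Kashiwara's equivalence is combined with the Euler relation as in \cite{GWX}, where the product $[d_2-1]\cdots[d_n-1]$ is obtained for arrangements by another argument.

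\section{Complements on homogeneous families}

We write $A$ for the Weyl algebra of $\C^n$. When the $f_i$ are polynomials, we put
$$M=A[s]F^s,\qquad M^m=A[s]F^{s+m},\qquad N=M/M^m .$$

\begin{lemma}\label{local}
a) The ideal $\cB_{x_0}$ does not change if the $f_i$ are multiplied by units, or if one adds variables on which they do not depend.

\noindent b) If the $f_i$ are polynomials, then $\cB_z=\Ann_RN_z$ for $z\in\C^n$, where $N_z$ is the algebraic localization. If they are homogeneous for positive weights, then $\cB_0=\Ann_RN$.
\end{lemma}

\begin{pf}
Conjugation by $u_1^{s_1}\cdots u_p^{s_p}$, for units $u_i$, is an $R$-linear automorphism of $\cD_{X,x_0}[s]$. This gives the first claim. Adding variables, or passing from the algebraic to the analytic local ring, amounts to tensoring the modules with a faithfully flat extension of the ring of functions. This preserves annihilators in $R$.

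Finally, suppose that the $f_i$ are homogeneous and that $bN_0=0$. Then $gbF^s\in M^m$ for some $g\in\C[x]$ with $g(0)\neq0$. Taking the component of weight zero gives $bF^s\in M^m$.
\end{pf}

We use the following result of Castro-Jim\'enez, Narv\'aez-Macarro and Mond \cite[Proposition 2.4]{CNM}. If $D$ is locally quasi-homogeneous and $y\in D$, then at every point $y'\neq y$ of $D$ close to $y$, the germ of $(X,D)$ is the product of $(\C,0)$ and a germ $(X',D')$ with $D'$ locally quasi-homogeneous.

\begin{lemma}\label{slice}
Let $D$ be locally quasi-homogeneous and let $Z$ be a stratum.

\noindent a) The ideal $\cB_y$ is the same for all $y\in Z$. We denote it by $\cB_Z$, and its greatest common divisor by $b_Z$.

\noindent b) $Z$ has a homogeneous slice. The divisor of the slice is locally quasi-homogeneous on all of $\C^n$, and it is free if $D$ is free.

\noindent c) The Bernstein ideal of the slice at $0$ is $\cB_Z$. At $z\neq0$ it is either $R$, or $\cB_{Z'}$ for a stratum $Z'$ with $Z\subset\overline{Z'}$ and $\dim Z'>\dim Z$.
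\end{lemma}

\begin{pf}
A logarithmic field is tangent to each local branch of $D$. Its flow therefore multiplies each $f_i$ by a unit. So the germs of $(X,F)$ at the points of $Z$ are isomorphic up to units, which proves a).

If $\dim Z>0$, the result just quoted applies at some point of $Z$, hence at all of them. Repeating this, we split off a smooth factor of dimension $\dim Z$. On the remaining factor we choose quasi-homogeneous coordinates. The irreducible factors of a homogeneous polynomial are homogeneous, and they remain irreducible as analytic germs, as one sees on terms of lowest weight. Each $f_i$ is thus a unit times a homogeneous polynomial. Local quasi-homogeneity and freeness hold near $0$, and hence everywhere by the action of $\C^*$. This proves b).

The first assertion of c) is Lemma \ref{local}. Let $z\neq0$ lie on the divisor of the slice. The Bernstein ideal is constant along the $\C^*$-orbit of $z$. Near $0$, this orbit lies in a single stratum $Z'$, since $E$ is logarithmic, and $\dim Z'>\dim Z$. The closure of $Z'$ meets $Z$ and is stable under logarithmic flows, so it contains $Z$.
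\end{pf}

\begin{notation}\label{hom}
A \emph{homogeneous family} is a family $F$ of nonzero polynomials on $\C^n$, homogeneous of degrees $a=(a_1,\ldots,a_p)\neq0$ for positive integer weights $w_j$. We number them so that $a_1\neq0$, and put
$$\lambda=a\cdot s,\qquad R'=\C[s_2,\ldots,s_p],\qquad \kappa=\operatorname{Frac}R',\qquad A'=A\otimes R'.$$
Thus $R=R'[\lambda]$. We give $x_j$, $dx_j$ the weight $w_j$, we give $\partial_j$ the weight $-w_j$, and we give $s_i$, $F^s$ the weight $0$.
\end{notation}

Until the end of this section, $F$ is any homogeneous family.

\begin{definition}
An \emph{Euler module} is a finitely generated graded $A[s]$-module $T$ such that $E$ acts as $\lambda+k$ on the elements of weight $k$, for every $k\in\mathbf Z$.
\end{definition}

The module $A[s]/A[s](E-\lambda)$ is an Euler module, and graded submodules and quotients of Euler modules are Euler modules. In particular $M$, $M^m$ and $N$ are Euler modules. If $v$ has weight $k$, then $\lambda^jv=(E-k)^jv$. Homogeneous generators over $A[s]$ are therefore also generators over $A'$.

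Let $H^q(T)_k$ be the part of weight $k$ of the cohomology of the de Rham complex
$$\Big(\textstyle\bigwedge^\bullet(dx_1,\ldots,dx_n)\otimes T,\quad d=\sum_j dx_j\wedge\partial_j\Big).$$
If $\iota$ is the contraction with $E$, then $d\iota+\iota d$ acts as $\lambda+k$ in weight $k$. So $H^q(T)_k$ is a module over $R/(\lambda+k)\simeq R'$. We put
$$c_k(T)=\sum_q(-1)^{n-q}\operatorname{rank}_{R/(\lambda+k)}H^q(T)_k .$$

\begin{proposition}\label{index}
These ranks are finite, and $c_k$ is additive on short exact sequences of Euler modules. Let $P(t)$ be defined for $F$ by (\ref{PK}). Its expansion at $t=0$ is
$$P(t)=\sum_kc_k(N)\,t^k .$$
\end{proposition}

\begin{pf}
Put $T_\kappa=T\otimes_{R'}\kappa$. The rank of $H^q(T)_k$ is $\dim_\kappa H^q(T_\kappa)_k$. Choose homogeneous generators of $T_\kappa$ over $A\otimes\kappa$, and filter $T_\kappa$ by the order of the operators applied to them. Then $\gr T_\kappa$ is a finitely generated module over $S=\kappa[x,\xi]$, graded by weight and by order. It has a finite bigraded free resolution $L_\bullet$. Let $K_T(t)$ be the alternating sum of the monomials $t^k$ given by the weights of the generators of the $L_i$.

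The de Rham complex of $T_\kappa$ inherits a filtration which is exhaustive and bounded below. The associated graded complex is the Koszul complex of $\xi_1,\ldots,\xi_n$ on $\gr T_\kappa$. Its cohomology in degree $n-i$ is $H_i(L_\bullet/\xi L_\bullet)$, with weights raised by $|w|$. Now $L_\bullet/\xi L_\bullet$ is a finite complex of free $\kappa[x]$-modules of finite rank, so it is finite dimensional in each weight. The spectral sequence of the filtration gives the finiteness, and also the equality
\begin{equation}\label{chi}
\sum_kc_k(T)\,t^k=\frac{t^{|w|}K_T(t)}{\prod_j(1-t^{w_j})}\;.
\end{equation}
Additivity follows from the long exact sequence of cohomology.

For $T=M$ with the generator $F^s$, the polynomial $K_T$ is the one in (\ref{PK}). The substitution $s\mapsto s+m$ is an $A$-linear bijection $M\to M^m$. It raises weights by $a\cdot m$, and it is semilinear for an automorphism of $R$ which sends $\lambda+k$ to $\lambda+k+a\cdot m$. Hence $c_{k+a\cdot m}(M^m)=c_k(M)$. By additivity, the series of $N$ is that of $M$ multiplied by $1-t^{a\cdot m}$.
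\end{pf}

\begin{lemma}\label{point}
Let $T$ be an Euler module supported at the origin. Let $Q_k$ be the set of elements of weight $k-|w|$ annihilated by $x_1,\ldots,x_n$. The $Q_k$ are finitely generated $R$-modules, almost all zero, and
$$T=\C[\partial_1,\ldots,\partial_n]\otimes\bigoplus_kQ_k,\qquad(\lambda+k)Q_k=0,\qquad
c_k(T)=\operatorname{rank}_{R/(\lambda+k)}Q_k .$$
In particular $T$ is annihilated by a product of distinct forms $\lambda+k$.
\end{lemma}

\begin{pf}
By Kashiwara's equivalence, $T=\C[\partial]\otimes Q$, where $Q$ is the common kernel of the $x_j$. This decomposition respects the grading and the action of $R$. Since $T$ is finitely generated over $A[s]$, the module $Q$ is finitely generated over $R$.

On $Q$ we have $E=\sum_jw_j\partial_jx_j-|w|=-|w|$. On $Q_k$ we also have $E=\lambda+k-|w|$. So $(\lambda+k)Q_k=0$. Finally, the de Rham cohomology of $\C[\partial]\otimes Q$ is $dx_1\wedge\cdots\wedge dx_n\otimes Q$, placed in degree $n$.
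\end{pf}

\section{The free case}

In this section $F$ is a homogeneous family whose divisor $D\subset\C^n$ is free and locally quasi-homogeneous. The $f_i$ may have multiple or common factors.

The graded $\C[x]$-module of logarithmic fields is free. Since $E(f_1)=a_1f_1$ with $a_1\neq0$, it is the direct sum of $\C[x]E$ and the submodule of fields annihilating $f_1$. That submodule is graded and projective, so it has a homogeneous basis $\delta_2,\ldots,\delta_n$. The weights of a homogeneous basis do not depend on the basis, so the weights of the $\delta_i$ are the $e_i$ of the introduction. We put $\delta_1=E$. For a logarithmic field $\delta$ let
$$\tilde\delta=\delta-\sum_{j=1}^ps_j\,\delta(f_j)/f_j .$$
This operator annihilates $F^s$. The map $\delta\mapsto\tilde\delta$ is $\C[x]$-linear and preserves brackets. We have $\tilde\delta_1=E-\lambda$, and $\tilde\delta_i\in A'$ for $i\geq2$.

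Symbols $\sigma(\cdot)$ are taken for the order filtration, in which the $s_i$ have order zero. We recall a standard fact.

\begin{lemma}\label{invol}
Let $C$ be $R$ or $\kappa$. Let $U_1,\ldots,U_r\in A\otimes C$ be operators of order one whose symbols form a regular sequence, and suppose that $[U_i,U_j]\in\sum_lC[x]\,U_l$. Then the $\sigma(U_i)$ generate the ideal of symbols of the left ideal generated by the $U_i$.
\end{lemma}

\begin{pf}
Write a nonzero element of the left ideal as $V=\sum V_iU_i$, with $d=\max\ord V_i$ as small as possible. It suffices to show that $V$ has order $d+1$. If not, the symbols of order $d$ of the $V_i$ give a relation between the $\sigma(U_i)$, which is a combination of Koszul relations. So $V_i=\sum_jW_{ij}U_j+V_i'$, where $W_{ij}=-W_{ji}$ and all $W_{ij}$, $V'_i$ have order less than $d$. Then
$$V=\sum_{i<j}W_{ij}[U_j,U_i]+\sum_iV_i'U_i,$$
which contradicts the choice of $d$.
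\end{pf}

The first two assertions below are known: see \cite{CN} for one function and \cite{Ma,Ba1} for several. We include a proof which covers all families $F$.

\begin{proposition}\label{ann}
\begin{enumerate}
\item $\sigma(\delta_1),\ldots,\sigma(\delta_n)$ is a regular sequence of $\C[x,\xi]$, in any order.
\item The annihilator of $F^s$ in $A[s]$ is generated by $\tilde\delta_1,\ldots,\tilde\delta_n$.
\item $M$ and $M^m$ are free $R$-modules.
\item The polynomial $K$ of (\ref{PK}) is $(1-t^{e_2})\cdots(1-t^{e_n})$.
\end{enumerate}
\end{proposition}

\begin{pf}
We argue by induction on $n$. A point $z\neq0$ either lies outside $D$, or lies on a stratum of positive dimension, because $E(z)\neq0$. In the second case the germ at $z$ is the product of a smooth germ and a homogeneous slice of dimension less than $n$.

1. By induction, the zero set of the symbols has dimension at most $n$ over $\C^n\setminus\{0\}$. Its fibre over $0$ also has dimension at most $n$. The $n$ symbols are homogeneous for a positive grading of $\C[x,\xi]$, namely the weight plus a large multiple of the order. They therefore form a regular sequence in any order.

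2 and 3. Let $M'=A[s]/\sum_iA[s]\tilde\delta_i$. This is an Euler module. By Lemma \ref{invol},
$$\gr M'=\big(\C[x,\xi]/(\sigma(\delta_1),\ldots,\sigma(\delta_n))\big)\otimes R .$$
Each graded piece is free over $R$, so $M'$ is free over $R$. Let $T$ be the kernel of the surjection $M'\to M$.

Consider the property that the local annihilator of $F^s$ is generated by the operators $\tilde\delta$. It holds outside $D$. As in Lemma \ref{local}, it is unaffected by units, by additional variables, and by passing between algebraic and analytic local rings. By induction it holds at every $z\neq0$, so $T$ is supported at the origin. By Lemma \ref{point}, $T$ is a torsion $R$-module. Since $M'$ is free, $T=0$. The assertion on $M^m$ follows by the substitution $s\mapsto s+m$.

4. The map $U\lambda^j\mapsto UE^j$, for $U\in A'$, identifies $A[s]/A[s](E-\lambda)$ with $A'$ as a left $A'$-module. For $i\geq2$ we have $\tilde\delta_iE^j=(E-e_i)^j\tilde\delta_i$. Hence
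$$M=A'\big/\textstyle\sum_{i\geq2}A'\tilde\delta_i .$$
The brackets of $\delta_2,\ldots,\delta_n$ are logarithmic and annihilate $f_1$, so they are combinations of $\delta_2,\ldots,\delta_n$. By Lemma \ref{invol}, the ideal of symbols over $\kappa$ is generated by the regular sequence $\sigma(\delta_2),\ldots,\sigma(\delta_n)$. Its Koszul resolution gives the formula.
\end{pf}

\begin{corollary}\label{principal}
The ideal $\cB_0$ is generated by $b_0$. Up to a constant, $b_0$ is the only $b\in\cB_0$ such that the coordinates of $bF^s$ in an $R$-basis of $M^m$ have no common factor.
\end{corollary}

\begin{pf}
Let $(v_\alpha)$ be a basis of $M^m$. Since $\cB_0\neq0$ and $M$ has no $R$-torsion, we can write $F^s=\sum r_\alpha v_\alpha$ in a unique way as a finite sum with $r_\alpha\in\operatorname{Frac}R$. A polynomial $b$ lies in $\cB_0$ exactly when all $br_\alpha$ lie in $R$. So $\cB_0$ is generated by the least common denominator of the $r_\alpha$, which must be $b_0$.

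Suppose that an irreducible $\pi$ divides all $b_0r_\alpha$. Then $(b_0/\pi)F^s$ lies in $M^m$, hence in $\C[x,s,1/f_1\cdots f_p]F^s$. So $b_0/\pi$ is a polynomial and belongs to $\cB_0$, which is impossible. Conversely, if $b=qb_0$, then $q$ divides all the coordinates of $bF^s$.
\end{pf}

The next statement is needed only for Example 2. For $p=1$ and $m=1$ it holds for arbitrary functions \cite{Le,SZ}.

\begin{corollary}\label{product}
Let $F'$ and $F''$ be families of $p$ polynomials in disjoint sets of variables, both satisfying the hypotheses of this section. Let $b_0'$ and $b_0''$ generate their Bernstein ideals at the origin. Then the Bernstein ideal of $(f'_1f''_1,\ldots,f'_pf''_p)$ at the origin is generated by $b_0'b_0''$.
\end{corollary}

\begin{pf}
The divisor of the product family $F$ is again free and locally quasi-homogeneous. Multiplication gives a surjection $(M')^m\otimes_R(M'')^m\to M^m$. It becomes injective over $\operatorname{Frac}R$, since the variables are disjoint. Its source is free, so it is bijective. The coordinates of $b_0'b_0''F^s$ are thus the products of those of $b_0'F'^s$ and those of $b_0''F''^s$. They have no common factor, and Corollary \ref{principal} applies.
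\end{pf}

\section{The Bernstein ideal of a locally quasi-homogeneous divisor}

In the first two propositions $F$ is any homogeneous family, and $P(t)=\sum_kc_kt^k$ is the series of Proposition \ref{index}. For an irreducible $\pi\in R$, we write $\ord_\pi b$ for the exponent of $\pi$ in $b$.

\begin{proposition}[necessary factors]\label{lower}
If $c_k\neq0$, then $\lambda+k$ divides $b_0$. In particular $P$ is a Laurent polynomial.
\end{proposition}

\begin{pf}
Some $H^q(N)_k$ has positive rank over $R/(\lambda+k)$. Every $b\in\cB_0=\Ann_RN$ annihilates this module, so $b$ is a multiple of $\lambda+k$. Since $\cB_0\neq0$, this can happen for only finitely many $k$.
\end{pf}

\begin{proposition}[factors created at the origin]\label{upper}
Let $\pi\in R$ be irreducible. Put $\mu=\ord_\pi b_0$ and $\mu'=\max_{z\neq0}\ord_\pi b_z$.
\begin{enumerate}
\item We have $\mu'\leq\mu\leq\mu'+1$. If $\pi$ is not proportional to any $\lambda+k$ with $k\in\mathbf Z$, then $\mu=\mu'$.
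\item If $\pi=\lambda+k$ and $\mu'=0$, then $c_k\geq0$, and $\mu=1$ if and only if $c_k>0$.
\end{enumerate}
\end{proposition}

\begin{pf}
We have $\cB_0\subset\cB_z$ by Lemma \ref{local}, so $\mu'\leq\mu$. For each $z\neq0$, choose a nonzero element of $\cB_z$ in which $\pi$ has exponent at most $\mu'$. It annihilates $N$ on a Zariski neighbourhood of $z$. Finitely many of these neighbourhoods cover $\C^n\setminus\{0\}$. Let $b'$ be the least common multiple of the corresponding elements. Then $\ord_\pi b'\leq\mu'$, and
$$T=b'N$$
is an Euler module supported at the origin. By Lemma \ref{point}, $T$ is annihilated by a product $q$ of distinct forms $\lambda+j$. Thus $qb'\in\cB_0$, which proves 1.

Under the hypotheses of 2, the module $N/T$ is annihilated by $b'$, which is prime to $\lambda+k$. So $c_k(N/T)=0$. With the notation of Lemma \ref{point},
$$c_k=c_k(T)=\operatorname{rank}_{R/(\lambda+k)}Q_k\geq0 .$$
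If this rank is positive, then $\mu=1$ by Proposition \ref{lower} and assertion 1. If it is zero, the finitely generated module $Q_k$ is annihilated by a polynomial prime to $\lambda+k$. The same holds for each $Q_j$ with $j\neq k$, which is annihilated by $\lambda+j$. It therefore holds for $T$, and then for $N$. So $\mu=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{general}]
Proposition \ref{lower}, applied to the slices, shows that each $P_Z$ is a Laurent polynomial.

Let $x_0\in\overline Z$, and suppose that $t^k$ occurs in $P_Z$. A functional equation at $x_0$ remains valid at nearby points, so $\cB_{x_0}\subset\cB_Z$. By Lemma \ref{slice} and Proposition \ref{lower}, $a_Z\cdot s+k$ divides $b_Z$. Hence it divides $b_{x_0}$.

Conversely, let $\pi$ be an irreducible factor of $b_{x_0}$. Consider the strata $Z$ such that $x_0\in\overline Z$ and $\pi$ divides $b_Z$. The stratum of $x_0$ is one of them. Choose one of maximal dimension. By Lemma \ref{slice} c), we have $\mu'=0$ and $\mu\geq1$ on its slice. Proposition \ref{upper} shows that $\pi$ is proportional to some $a_Z\cdot s+k$, and that $t^k$ has a positive coefficient in $P_Z$. This proves assertion 1.

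For any stratum $Z$, put $\varepsilon_Z=1$ if $a_Z\cdot s$ is proportional to the linear part of $\pi$, and $\varepsilon_Z=0$ otherwise. Lemma \ref{slice} c) and Proposition \ref{upper} give
$$\ord_\pi b_Z\leq\varepsilon_Z+\max\{\ord_\pi b_{Z'}\;;\;Z\subset\overline{Z'},\ \dim Z'>\dim Z\},$$
where the maximum of the empty set is $0$. Iterating this inequality from the stratum of $x_0$ proves assertion 2.
\end{pf}

\begin{pf}[Proof of Theorem \ref{free}]
The slices are free by Lemma \ref{slice}. By Proposition \ref{ann}, formulas (\ref{P}) and (\ref{PK}) agree. By Corollary \ref{principal}, applied to the slice at $x_0$, the ideal $\cB_{x_0}$ is generated by $b_{x_0}$. The rest is Theorem \ref{general}.
\end{pf}

We now make Theorem \ref{general} explicit for some divisors which need not be free. Let $f$ be a polynomial which is homogeneous for positive weights. Its Jacobian ideal $J=(\partial_1f,\ldots,\partial_nf)$ is \emph{of linear type} if the kernel of
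$$\C[x,\xi]\longrightarrow\bigoplus_{j\geq0}J^j\tau^j,\qquad\xi_i\longmapsto(\partial_if)\,\tau,$$
is generated by forms linear in $\xi$.

\begin{corollary}\label{rees}
Let $p=1$ and $m=1$. Suppose that $D$ is locally quasi-homogeneous, and that the Jacobian ideal of each slice is of linear type. Then $\C[x,\xi]/I_Z$ is the Rees algebra of that ideal. The roots of $b_{x_0}$ are the numbers $-k/a_Z$, where $x_0\in\overline Z$ and $t^k$ occurs in the polynomial (\ref{PK}) computed from this Rees algebra.
\end{corollary}

\begin{pf}
Suppose that an operator of order $j$ annihilates $f^s$. Taking the coefficient of $s^j$ shows that its symbol vanishes for $\xi=df$. So $I_Z$ is contained in the kernel above. Conversely, a linear form in that kernel is the symbol of a vector field annihilating $f$, and so lies in $I_Z$. The two ideals are therefore equal.
\end{pf}

Walther \cite[Section 3]{Wa} proved that the Jacobian ideal is of linear type for reduced divisors which are strongly Euler-homogeneous, Saito-holonomic and tame. Here tame means that $\Omega^q(\log D)$ has projective dimension at most $q$ for all $q$. The first two conditions follow from local quasi-homogeneity, and the third is automatic in dimension at most three. Corollary \ref{rees} thus applies to all reduced, tame, locally quasi-homogeneous divisors. For surfaces it supplies the roots left undetermined in \cite{Ba3}.

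\begin{corollary}\label{three}
Let $f\in\C[x_1,x_2,x_3]$ be reduced, homogeneous of degree $d$ for positive weights $w_j$, and locally quasi-homogeneous. Let $h(t)$ be the Hilbert series of $\C[x]/J$. The roots of the Bernstein--Sato polynomial of $f$ are its local roots at points $z\neq0$, together with the numbers $-k/d$ such that $t^k$ occurs in
$$t^{|w|}(1-t^d)\left(\frac{1-\sum_jt^{-w_j}+t^{-d}+t^{d-|w|}}{\prod_j(1-t^{w_j})}-t^{-d}h(t)\right).$$
\end{corollary}

\begin{pf}
By Propositions \ref{lower} and \ref{upper}, it suffices to identify this expression with $P(t)$. Let $S=\C[x,\xi]$, and let $I\subset S$ be the ideal of the Rees algebra, which has height two. Let $\Theta$ be the module of vector fields annihilating $f$. It is a graded second syzygy, so it has projective dimension at most one and is locally free of rank two outside $0$. Consider the complex
$$0\longrightarrow S\longrightarrow\Theta\otimes_{\C[x]} S\stackrel{\sigma}{\longrightarrow}I\longrightarrow0,$$
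whose first map sends $1$ to the cross product $\xi\times df$, of weight $d-|w|$. The map $\sigma$ is onto because $J$ is of linear type.

Let $\delta,\delta'$ be a local basis of $\Theta$ outside $0$. Since $df$ vanishes only in codimension at least two, $\delta\times\delta'$ is a unit times $df$. Outside $x=0$, our complex is therefore the Koszul resolution of $I=(\sigma(\delta),\sigma(\delta'))$. The cokernel of the first map has projective dimension at most one, so it has no nonzero submodule supported on $x=0$. Hence the complex is exact.

The Hilbert series of $\Theta$ is $\big(\sum_jt^{-w_j}-t^{-d}\big)/\prod_j(1-t^{w_j})+t^{-d}h(t)$. It follows that
$$K(t)=1-\sum_jt^{-w_j}+t^{-d}+t^{d-|w|}-t^{-d}h(t)\prod_j(1-t^{w_j}),$$
and we substitute this in (\ref{PK}).
\end{pf}

Proposition \ref{upper} can also determine multiplicities greater than one, as the second example of the introduction shows.

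\begin{proposition}\label{discres}
The Bernstein ideal at the origin of the family of Example 2 is generated by (\ref{DR}).
\end{proposition}

\begin{pf}
Write $X_\nu$ for the space of $r$-tuples. We allow $\nu_i=0$. By convention, discriminants in degree at most one, and resultants with the polynomial $1$, are equal to $1$.

Let $\zeta_1,\ldots,\zeta_{|\nu|}$ be the roots of $G_1\cdots G_r$. The symmetric fields $\sum_\alpha\zeta_\alpha^{j+1}\partial/\partial\zeta_\alpha$, for $-1\leq j\leq|\nu|-2$, descend to logarithmic fields on $X_\nu$ of weight $j$. Their determinant is, up to sign, the Vandermonde determinant of all the roots times those of the $G_i$. This is the reduced polynomial $\pm\prod_{i\leq j}f_{ij}$. By Saito's criterion \cite{KS}, they form a basis, so the divisor is free.

At a point of $X_\nu$, group the roots according to their values. This gives a decomposition $\nu=u^1+\cdots+u^q$ into nonzero vectors. By Hensel's lemma, the germ of $X_\nu$ at that point is the product of the germs $(X_{u^\alpha},0)$. Up to a unit, $f_{ij}$ is the product of the corresponding functions on the factors. So the divisor is locally quasi-homogeneous. Write $b^{(u)}$ for the generator at the origin of $X_u$; it is $1$ if $|u|=1$. By Corollary \ref{product}, the generator at our point is $b^{(u^1)}\cdots b^{(u^q)}$.

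For $|\nu|\geq2$, translation of the roots splits $X_\nu$ as the product of $\C$ and the slice $\sum\zeta_\alpha=0$. The weights of the slice are the numbers $1,\ldots,\nu_i$ for all $i$, with one weight $1$ removed. The $e_i$ are $1,\ldots,|\nu|-2$. For mixed $\nu$, the form $\lambda$ is $\lambda_\nu$, and (\ref{P}) is $P_\nu$. The nonzero points of the slice give exactly the decompositions with $q\geq2$.

The forms $\lambda_u$, for mixed $u$, are pairwise nonproportional. Indeed, the coefficients of the $s_{ij}$ with $i<j$ determine the support of $u$. For $i\neq j$ in that support, the ratios $\rho=(u_i-1)/u_j$ and $\rho'=(u_j-1)/u_i$ of the coefficients determine $u_i$ and $u_j$, since $\rho\rho'<1$. Also, no $\lambda_u$ is proportional to an $s_{ii}$.

We now use induction on $|\nu|$. Suppose that $\nu$ has only one nonzero entry $\nu_i$. Opdam's theorem \cite{Op} for the symmetric group says that $b^{(\nu)}=\gamma_{\nu_i}(s_{ii})$, where
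$$\gamma_l(s)=\prod_{d=2}^l\prod_{j=1}^{d-1}\Big(s+\frac12+\frac jd\Big).$$
Since the generator at any point divides the generator at the origin, $\gamma_l\gamma_{l'}$ divides $\gamma_{l+l'}$.

Suppose that $\nu$ is mixed. By induction, no form $\lambda_\nu+k$ is a factor at a nonzero point of the slice. Proposition \ref{upper} then gives
$$b^{(\nu)}=\prod_{t^k\ \mathrm{occurs\ in}\ P_\nu}(\lambda_\nu+k)\;\cdot\;
\operatorname{lcm}\{\,b^{(u^1)}\cdots b^{(u^q)}\;;\;\nu=u^1+\cdots+u^q,\ q\geq2\,\}.$$
In this least common multiple, the factors involving only $s_{ii}$ contribute $\gamma_{\nu_i}(s_{ii})$. This is an upper bound by the divisibility just noted, and it is attained by decomposing $\nu$ along the coordinate axes. Finally, let $u\neq\nu$ be mixed and let $t^k$ occur in $P_u$. The exponent of $\lambda_u+k$ is the maximum of $\sum_\alpha\lfloor u^\alpha/u\rfloor$. This is at most $\lfloor\nu/u\rfloor$, and equality is attained by taking $\lfloor\nu/u\rfloor$ of the parts equal to $u$.
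\end{pf}

For $\nu=(2,1)$ we find $P_\nu=t^3+t^5$, and the generator is
$$(s_{11}+1)(s_{12}+1)(2s_{11}+2s_{12}+3)(2s_{11}+2s_{12}+5).$$
For the discriminant of a quartic, (\ref{P}) equals $t^9-t^{10}+t^{12}-t^{14}+t^{15}$, with $a_Z=12$. It gives the five roots of $\gamma_4$, namely $-3/4$, $-5/6$, $-1$, $-7/6$ and $-5/4$.

\begin{remark}
Let $D$ be free and locally quasi-homogeneous, and let $m=(1,\ldots,1)$. By (\ref{P}), the directions of the hyperplanes of $b_{x_0}$ are given by the vectors $a_Z$, where $x_0\in\overline Z$ and none of $e_2,\ldots,e_n$ is zero. This extends the description by irreducible flats in \cite{Ma}. If $f_1\cdots f_p$ is reduced, Saito's criterion gives $|w|+\sum e_i=a_Z\cdot m$, so that $P_Z(t)=t^{2a_Z\cdot m}P_Z(1/t)$. We recover the symmetry $s_i\mapsto-s_i-2$ of the zeros proved in \cite{Na,Ma}, without using duality.
\end{remark}

\end{document}
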